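\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Global strong solutions with superlinear noise]{Global Strong Solutions of Semilinear SPDEs with Noise of Arbitrary Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second order semilinear parabolic equations and systems whose noise coefficient grows like $|u|^\gamma$, $\gamma>1$, and whose noise has a continuous spatial covariance. We prove that the solution is global whenever $|u|^p$, for some $p>0$, is a strict Lyapunov function of the ordinary stochastic equations obtained by freezing the space variable. For power nonlinearities this criterion is sharp up to the case of equality. In particular, the stochastic heat equation with a continuous nondegenerate covariance has no critical exponent: in every dimension $N$ it is globally well posed for all $\gamma>1$, whereas earlier results required at least $\gamma\le 1+1/N$. Noise of this kind also prevents blow-up in every polynomial reaction-diffusion system once $\gamma$ is large enough, and it yields interior bounds independent of the initial and boundary data. The proof rests on a Lyapunov functional of Lorentz type.
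\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global existence for the semilinear equation
\begin{equation}\label{eq:intro}
\begin{split}
\dif u&=\big[\A u+F(u)\big]\dif t+\sigma(u)\,\dif W,\\
u(0)&=u_0,
\end{split}
\end{equation}
on the torus $\T^N$ or on $\R^N$. Here $\A$ is an elliptic operator of second order, $F$ consists of a flux term and a reaction term, and $\sigma$ acts pointwise and grows faster than linearly. The Wiener process may have finite or infinite dimension, and $u$ may be vector valued.

Hofmanov\'a \cite{Hof} proved that \eqref{eq:intro} has a spatially smooth solution if the coefficients are smooth with bounded derivatives. By truncation, her theorem gives a smooth solution for general smooth coefficients for as long as the solution stays bounded. The existence of global strong solutions thus comes down to the question of explosion. A model case is
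\begin{equation}\label{eq:model}
\dif u=\big[\Delta u+a(x)|u|^{2\gamma-2}u\big]\dif t+|u|^\gamma\sum_{k\ge1}g_k(x)\,\dif W_k,\qquad\gamma>1,
\end{equation}
in which reaction and noise have the same scaling. The covariance of the noise is $g(x)\cdot g(x')$, where $g=(g_k)$ takes values in $\ell^2$.

Most of the literature on explosion concerns $a=0$. For space-time white noise in one dimension, Mueller \cite{Mu91,Mu00} proved global existence for $\gamma<3/2$ and explosion for $\gamma>3/2$, and Salins \cite{Sal23} proved global existence for $\gamma=3/2$. Correlated noise was treated by Choi and Han \cite{CH} and by Salins and Zhang \cite{SZ25}. Their arguments start from the fact that the total mass is a local martingale. For bounded covariances, the range obtained in \cite{SZ25} does not go beyond $1+1/N$, the exponent at which the mass is scaling critical. For the whole space, see also \cite{CFHS}.

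A second approach applies the It\^o formula to $\|u\|_{L^p}^p$; see Agresti and Veraar \cite{AV}. For \eqref{eq:model} it needs
\begin{equation}\label{eq:coerc}
2a+(p-1)|g|^2\le0\qquad\text{with}\quad p\ge\max\{2,N(\gamma-1)\},
\end{equation}
so the drift has to be dissipative and the noise small in comparison with it. Dissipation of higher order than the noise is treated in \cite{Sal22}.

For ordinary stochastic equations, on the other hand, a large It\^o noise prevents explosion \cite{Kha}. This effect has been carried over to partial differential equations by means of noise coefficients that depend on a norm of the solution (see e.g.\ \cite{BMX}), and to one-dimensional white noise with $\gamma\le3/2$ in \cite{Sal24}. Recently Chen and Zhang \cite{CZ} showed that, given a locally Lipschitz reaction term in the heat equation, one can choose a local multiplicative noise that prevents blow-up. In our setting the noise is given, and its spatial covariance is only assumed to be continuous.

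We show that the restriction on $p$ in \eqref{eq:coerc} can be removed: if the inequality is strict, then any $p>0$ suffices. For continuous $a$ and $g$ on $\T^N$ this leads to the following alternative, which involves neither $N$ nor $\gamma$.
\begin{quote}
If $2a<|g|^2$ everywhere, all solutions of \eqref{eq:model} are global. If $2a>|g|^2$ at one point, solutions with large nonnegative data explode with positive probability.
\end{quote}
The threshold is the one given by Feller's test for the equation with $x$ frozen. In particular, there is no critical exponent when $a=0$ and $g$ has no zeros. This covers every homogeneous noise with continuous covariance, on $\R^N$ as well as on $\T^N$. The method needs no comparison principle and applies to systems. It also gives interior bounds that do not depend on the initial or boundary data. Moinat and Weber \cite{MW} obtained bounds of this type from a dissipative drift; here the noise alone can produce them. To our knowledge these global existence results are new for $x$-dependent noise even in the case of a single Brownian motion.

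The obstacle is that two requirements on $p$ conflict. For $a=0$ the noise lowers the mean of $|u|^p$ only if $p<1$, while only $L^q$-norms with large $q$ control the supremum. A concave power $\|u\|_{L^q}^p$ does not resolve the conflict, because its It\^o correction contains $q$ times a spatial variance of $|u|^{\gamma-1}g$, and this is large even for constant $g$. For a scalar equation with coefficients independent of $x$ one can compare with a spatially constant solution, but no such solution exists once $g$ depends on $x$.

Our starting point is that in a small ball the noise is almost constant \emph{on each level set} of $u$. We therefore work with a smoothed version of
\[
\int_1^\infty k^{p-1}\Big(\int\Big(\frac uk-1\Big)_+\varphi\,\dif x\Big)^{\kappa}\dif k,\qquad 0<\kappa\ll p,
\]
where $\varphi$ is a cutoff function. It is assembled from De Giorgi's truncations and behaves like the $p$-th power of the Lorentz norm of $L^{p/\kappa,p}$. So it has low homogeneity and still controls high integrability. The diffusion has a favourable sign because the truncations are convex. Their singular It\^o correction cancels, up to a small error, against the concavity of the power $\kappa$, after an integration by parts in the level $k$.

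Section~\ref{sec:setting} contains the hypotheses and the results. Section~\ref{sec:prelim} recalls two facts from the linear theory and constructs the functional. The proofs are given in Section~\ref{sec:proof}.

\section{Setting and main results}\label{sec:setting}

We write $\jp\xi=(1+|\xi|^2)^{1/2}$ and denote by $B_\rho(x_0)$, or $B_\rho$, an open ball in $\R^N$. The norm and inner product of $\ell^2$ are written like the Euclidean ones. Let $W=(W_k)_{k\ge1}$ be independent Brownian motions on a stochastic basis satisfying the usual conditions. For $u=(u_1,\dots,u_n)$ we consider
\begin{equation}\label{eq}
\dif u_i=\big[\A_iu_i+\diver J_i(u_i)+f_i(x,u)\big]\dif t+\sigma_i(x,u_i)\cdot\dif W,\qquad i=1,\dots,n,
\end{equation}
with a deterministic continuous initial datum $u_0$. Here $\A_i=\diver(A_i(x)\nabla)$, and the matrices $A_i$ are symmetric, uniformly elliptic, and bounded on $\R^N$ together with all their derivatives.

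Fix $\gamma>1$ and put $\beta=2\gamma-2$. We make the following assumptions, in which $K$ is a constant.

\smallskip\noindent
\textbf{(H1)} There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that the maps $\sigma_i:\R^N\times\R\to\ell^2$ satisfy $|\sigma_i(x,\xi)|\le K\jp\xi^\gamma$ and
\begin{align*}
|\sigma_i(x,\xi)-\sigma_i(x,\xi')|&\le K(\jp\xi+\jp{\xi'})^{\gamma-1}|\xi-\xi'|,\\
|\sigma_i(x,\xi)-\sigma_i(x',\xi)|&\le\omega(|x-x'|)\jp\xi^\gamma.
\end{align*}

\noindent
\textbf{(H2)} The fluxes $J_i\in C^1(\R;\R^N)$ satisfy $J_i(0)=0$ and $|J_i'(\xi)|\le K\jp\xi^\alpha$ with $0\le\alpha<\beta$. The map $f:\R^N\times\R^n\to\R^n$ is continuous, locally Lipschitz in $\xi$ uniformly in $x$, and $|f(x,\xi)|\le K\jp\xi^\nu$ for some $\nu\ge2\gamma-1$.

\smallskip\noindent
\textbf{(H3)} There are $p>0$, $c_0>0$ and $0\le r<\beta+\min\{p,1\}$ such that
\[
2\xi_if_i(x,\xi)+(p-1)|\sigma_i(x,\xi_i)|^2\le-c_0|\xi_i|^{2\gamma}+K|\xi_i|\jp\xi^r\qquad\text{whenever }|\xi_i|\ge1.
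\]

For $n=1$, (H3) says that the generator of $\dif X=f(x,X)\dif t+\sigma(x,X)\cdot\dif W$ maps $|\xi|^p$ to a function bounded above by $-c|\xi|^{p+\beta}$ for large $|\xi|$, uniformly in $x$. By (H1), it remains true, with $c_0/2$ in place of $c_0$, when $p$ is slightly increased.

Every continuous covariance $\Lambda(x,x')$ can be written as $g(x)\cdot g(x')$ with a continuous $g:\R^N\to\ell^2$. If $\Lambda$ depends only on $x-x'$, then $g$ is uniformly continuous and $|g|$ is constant.

Let $\mathcal O\subset\R^N$ be open and let $\tau\le\infty$ be a stopping time. A \emph{solution in $\mathcal O$ up to $\tau$} is an adapted random field $u$, continuous on $[0,\infty)\times\mathcal O$, with $u(t)=u(t\wedge\tau)$, which satisfies \eqref{eq} for $t\le\tau$ when tested against any function in $C_c^\infty(\mathcal O)$. It is \emph{global} if $\tau=\infty$. No boundary condition and no integrability are imposed.

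Constants may depend on $N$, $n$, the matrices $A_i$ and the quantities in (H1)--(H3). They never depend on $u$, $u_0$, $\tau$ or the centre of a ball. A supremum over the empty set is zero. Our main estimate is local.

\begin{thm}\label{thm:local}
Assume \textup{(H1)--(H3)} and let $T,\delta,\varepsilon>0$. There is a constant $C$ such that every solution up to $\tau$ in a neighbourhood of a closed ball $\overline B_1$ satisfies, on the concentric ball $B_{1/2}$,
\begin{gather}
\E\sup_{t\le T,\;t<\tau}\|u(t)\|^p_{L^\infty(B_{1/2})}\le C\big(1+\|u_0\|^{p+\varepsilon}_{L^\infty(B_1)}\big),\label{eq:est1}\\
\sup_{t_1\ge\delta}\ \E\sup_{t_1\le t\le t_1+T,\;t<\tau}\Big(\|u(t)\|^p_{L^\infty(B_{1/2})}+\|u(t)\|^{p/(\nu+1)}_{C^{1/2}(B_{1/2})}\Big)\le C.\label{eq:est2}
\end{gather}
\end{thm}

Suppose now that the coefficients and $u_0$ are periodic, and regard them as functions on a torus $\T^N$ of any side length. Multiplying $f$, $J_i$, $\sigma_i$ by a smooth cutoff function of $\xi$ makes them globally Lipschitz. The truncated equation has a unique mild solution by the usual fixed point argument (as in \cite[Proposition 4.1]{Hof}), and this solution is continuous by Lemma~\ref{lem:linear}. In this way one obtains a unique maximal solution of \eqref{eq} on $[0,\tau_\infty)$, where
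\[
\tau_R=\inf\{t:\|u(t)\|_{L^\infty(\T^N)}\ge R\},\qquad\tau_\infty=\lim_{R\to\infty}\tau_R.
\]

\begin{thm}\label{thm:torus}
Assume \textup{(H1)--(H3)} on $\T^N$.
\begin{enumerate}
\item For every $u_0\in C(\T^N;\R^n)$ we have $\tau_\infty=\infty$ almost surely, and \eqref{eq:est1}, \eqref{eq:est2} hold with $\tau=\infty$ and with $\T^N$ in place of the balls.
\item Equation \eqref{eq} has an invariant probability measure on $C(\T^N;\R^n)$.
\item Let $n=1$, $m\ge1$ and $q\in[2,\infty)$. Suppose that $f$ does not depend on $x$, that $\sigma$ has finitely many nonzero components, and that $f,J,\sigma$ are of class $C^m$. If also $u_0\in W^{m,q}\cap W^{1,mq}$, then $u\in C([0,\infty);W^{m,q}(\T^N))$ almost surely.
\end{enumerate}
\end{thm}

In the opposite direction we have the following result. Its short proof combines Kaplan's test function method \cite{Kap} with Khasminskii's test; a related argument for white noise is used in \cite{SZ26}.

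\begin{prop}\label{prop:expl}
Assume \textup{(H1), (H2)} on $\T^N$, with $n=1$, $J=0$, $\sigma(x,0)=0$ and $f(x,0)\ge0$. Suppose that for some $\theta,c>0$ and some ball $B$,
\[
2\xi f(x,\xi)-(1+\theta)|\sigma(x,\xi)|^2\ge c\,\xi^{2\gamma}\qquad\text{for $x\in B$ and all large $\xi$},
\]
uniformly in $x$. Then for every $T>0$ and for $u_0\ge0$, we have $\PP(\tau_\infty\le T)\to1$ as $\inf_Bu_0\to\infty$.
\end{prop}

\begin{cor}\label{cor:model}
Consider \eqref{eq:model} with $a\in C(\T^N)$ and $g\in C(\T^N;\ell^2)$.
\begin{enumerate}
\item If $2a<|g|^2$ on $\T^N$, then every solution is global. Moreover, $\E\sup_{t\le T}\|u(t)\|_{L^\infty}^p<\infty$ for every $p>0$ such that $2a+(p-1)|g|^2<0$ on $\T^N$.
\item If $2a>|g|^2$ at some point, then solutions with sufficiently large nonnegative data explode with positive probability.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:systems}
Let $f:\R^n\to\R^n$ be locally Lipschitz with $|f(\xi)|\le K\jp\xi^r$, let $d_i>0$, and let $g^{i}\in C(\T^N;\ell^2)$ have no zeros. If $\gamma>\max\{1,(r+1)/2\}$, then all solutions of
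\[
\dif u_i=\big[d_i\Delta u_i+f_i(u)\big]\dif t+|u_i|^\gamma g^{i}(x)\cdot\dif W,\qquad i=1,\dots,n,
\]
on $\T^N$ are global and satisfy \eqref{eq:est2} for every $p<1$.
\end{cor}

Since Theorem~\ref{thm:local} is local, it also applies to non-decaying data on the whole space.

\begin{thm}\label{thm:whole}
Assume \textup{(H1)--(H3)} with $n=1$, $\A=\Delta$ and $J=0$, and suppose that $f(x,\xi)-K\xi$ is nonincreasing in $\xi$. For every bounded continuous $u_0$ there is exactly one global solution of \eqref{eq} in $\R^N$.

This applies to $\partial_tu=\Delta u+|u|^\gamma\dot W$ for all $N\ge1$, all $\gamma>1$ and every nonzero Gaussian noise that is white in time and has a continuous covariance $\Lambda(x-x')$.
\end{thm}

\begin{rem}
The range of $p$ in Corollary~\ref{cor:model} cannot be enlarged. Let $a$, $g\ne0$ and $u_0>0$ be constant, and let $p=1-2a/|g|^2>0$. Then $X=u^p$ solves $\dif X=pX^{1+(\gamma-1)/p}g\cdot\dif W$. As the exponent exceeds one, $X$ is a strict local martingale on every interval $[0,T]$, so $\E\sup_{t\le T}u^p=\infty$.
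\end{rem}

\begin{rem}
The noise may vanish where the drift is dissipative. For example, the Allen--Cahn equation $\dif u=(\Delta u+u-u^3)\dif t+u^2g(x)\cdot\dif W$ on $\T^N$ satisfies (H3) with $p=1$ for every continuous $g$, however large.

We do not settle the case $\max(2a-|g|^2)=0$ of \eqref{eq:model}, which includes $a=0$ with a $g$ that has zeros. We also do not cover the operators of higher order admitted in \cite{Hof}, since Lemma~\ref{lem:ito} fails for them.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

The first two lemmas are standard. Let $\mathcal S$ be the semigroup generated by one of the operators $\A_i$ on $\R^N$ or $\T^N$. It is contractive on $L^q$ for $1\le q\le\infty$.

\begin{lem}\label{lem:linear}
Let $6N<P<\infty$, let $G=(G_0,G_1,G_2)$ be a predictable random field with values in $\R\times\R^N\times\ell^2$, and set
\[
Z(t)=\int_{t_0}^t\mathcal S(t-t')(G_0+\diver G_1)\,\dif t'+\int_{t_0}^t\mathcal S(t-t')G_2\cdot\dif W.
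\]
Then
\[
\E\sup_{t_0\le t\le t_0+T}\|Z(t)\|_{C^{1/2}}^P\le C_{P,T}\,\E\int_{t_0}^{t_0+T}\|G\|_{L^P}^P\,\dif t,
\]
and $Z$ has continuous paths in $C^{1/2}$ if the right-hand side is finite.
\end{lem}

\begin{proof}
The Bessel potential space $H^{2/3,P}$ embeds into $C^{1/2}$. By analyticity, for $t\le T$ the operator $\mathcal S(t)$ maps $L^P$ and $W^{-1,P}$ into $H^{2/3,P}$ with norms at most $Ct^{-1/3}$ and $Ct^{-5/6}$. Since $P>6$, H\"older's inequality bounds the first integral. The second is bounded by the factorization method in $L^P$ \cite{Brz,DPZ}, with a parameter in $(\frac13+\frac1P,\frac12)$.
\end{proof}

We call a solution \emph{bounded} if it is bounded by a deterministic constant. Let $u$ be a bounded solution in $\mathcal O$ up to $\tau$ and let $\zeta\in C_c^\infty(\mathcal O)$. Then $\zeta u_i$ solves the linear equation $\dif z=[\A_iz+G_0+\diver G_1]\dif t+G_2\cdot\dif W$ on $\R^N$, with
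\begin{equation}\label{eq:G}
\begin{gathered}
G_0=\zeta f_i-J_i(u_i)\cdot\nabla\zeta+u_i\A_i\zeta,\\
G_1=\zeta J_i(u_i)-2u_iA_i\nabla\zeta,\qquad G_2=\zeta\sigma_i.
\end{gathered}
\end{equation}
Note that $|G|\le C_\zeta\jp u^\nu$. Distributional solutions of this equation with continuous paths in $L^2$ are unique. Hence
\begin{equation}\label{eq:mild}
\zeta u_i(t)=\mathcal S(t-t_0)\big(\zeta u_i(t_0)\big)+Z(t),\qquad t_0\le t\le\tau,
\end{equation}
and $\zeta u_i$ also coincides with the variational solution, which belongs to $L^2(\Omega;L^2(0,T\wedge\tau;H^1))$.

\begin{lem}\label{lem:ito}
Let $u$ be a bounded solution in $\mathcal O$ up to $\tau$, let $0\le\varphi\in C_c^\infty(\mathcal O)$, and let $\Gamma\in C^2(\R)$ be convex with $\Gamma\ge\Gamma(0)=0$. Then $\int\Gamma(u_i)\varphi\,\dif x$ is an It\^o process on $[0,\tau]$. Its diffusion coefficient is $\int\Gamma'(u_i)\sigma_i\varphi\,\dif x$, and its drift is at most
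\[
\int\Big(\Gamma'(u_i)f_i+\frac12\Gamma''(u_i)|\sigma_i|^2\Big)\varphi\,\dif x+\int\Gamma(u_i)\big(|\A_i\varphi|+K\jp{u_i}^\alpha|\nabla\varphi|\big)\dif x.
\]
\end{lem}

\begin{proof}
Apply the It\^o formula for variational solutions \cite[Proposition A.1]{DHV} to $\zeta u_i$, where $\zeta=1$ near the support of $\varphi$. The operator $\A_i$ contributes
\[
-\int\Gamma''(u_i)A_i\nabla u_i\cdot\nabla u_i\,\varphi\,\dif x+\int\Gamma(u_i)\A_i\varphi\,\dif x,
\]
and the first term is nonpositive. The flux contributes $-\int\Xi(u_i)\cdot\nabla\varphi\,\dif x$, where $\Xi(\xi)=\int_0^\xi\Gamma'J_i'$ satisfies $|\Xi(\xi)|\le K\jp\xi^\alpha\Gamma(\xi)$.
\end{proof}

We now construct the functional. It depends on two parameters $\kappa,\eta\in(0,\frac12]$. Choose a nondecreasing $\chi\in C^1(\R)$, depending only on $\kappa$, with $\chi=0$ on $(-\infty,0]$, $\chi(s)=s^{2/\kappa}$ on $[0,\frac12]$, and $\chi=1$ on $[1,\infty)$. Put
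\[
\psi(s)=\int_{-\infty}^se^{s'}\chi(s'/\eta)\,\dif s',\qquad
\Psi(\xi)=\begin{cases}\psi(\log\xi),&\xi>0,\\0,&\xi\le0.\end{cases}
\]
Since $\Psi'(\xi)=\chi(\eta^{-1}\log\xi)$ for $\xi>0$, the function $\Psi$ is a convex $C^2$ approximation of $(\xi-1)_+$.

\begin{lem}\label{lem:psi}
The function $\psi$ vanishes on $(-\infty,0]$ and has the following properties for $s>0$.
\begin{enumerate}
\item $e^s-e^\eta\le\psi(s)\le e^s$. In particular, $\psi(s)\ge1$ for $s\ge1$.
\item $e^{-s}\psi(s)$ is nondecreasing.
\item $\psi''(s)=\psi'(s)+\eta^{-1}e^s\chi'(s/\eta)$, and $\eta\chi'(s/\eta)\le C_\kappa\eta^\kappa\psi(s)^{1-\kappa}$ with $C_\kappa$ independent of $\eta$.
\item $\chi(s/\eta)\le C_{\kappa,\eta}\big(e^{-s}\psi(s)\big)^{1-\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) and the formula for $\psi''$ follow from the definition. Assertion (ii) holds because $\Psi$ is convex and $\Psi(0)=0$.

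Let $X(s)=\int_0^s\chi$. On $[0,\frac12]$ the function $X^{1-\kappa}$ is a multiple of $s^{2/\kappa-1-\kappa}$, so $\chi+\chi'\le C_\kappa X^{1-\kappa}$ on $[0,1]$. Together with $\psi(s)\ge\eta X(s/\eta)$ this proves (iii), and it proves (iv) for $s\le\eta$. For $s>\eta$, (iv) follows from (ii).
\end{proof}

Let $\mu$ be a measure of total mass at most one. For a bounded measurable function $v$ and $\theta>\kappa$, define
\begin{equation}\label{eq:Phi}
M_v(y)=\int\Psi(e^{-y}v)\,\dif\mu,\qquad\Phi_\theta(v)=\int_0^\infty e^{\theta y}M_v(y)^\kappa\,\dif y.
\end{equation}

\begin{lem}\label{lem:Phi}
Let $q\ge1$. The following hold, with $C=C(\theta,\kappa,q)$.
\begin{enumerate}
\item $\int_0^\infty e^{\theta y}\mu(v>e^y)^\kappa\,\dif y\le e^\theta(1+\Phi_\theta(v))$.
\item If $\kappa q<\theta$, then $\|v_+\|_{L^q(\mu)}^\theta\le C(1+\Phi_\theta(v))$.
\item If $\kappa q>\theta$, then $\Phi_\theta(v)\le C\|v\|_{L^q(\mu)}^\theta$.
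\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:psi}(i) gives $\mu(v>e^y)\le\min\{1,M_v(y-1)\}$, which implies (i). By (i) and monotonicity, $k^\theta\mu(v>k)^\kappa\le C(1+\Phi_\theta(v))$ for all $k>0$. This bounds $v_+$ in weak $L^{\theta/\kappa}(\mu)$, and (ii) follows.

For (iii), let $b=\|v\|_{L^q(\mu)}$. Since $\Psi(\xi)\le\min\{|\xi|,|\xi|^q\}$, we have $M_v(y)\le\min\{be^{-y},(be^{-y})^q\}$. Now integrate in $y$, using $\kappa<\theta<\kappa q$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first show that $\Phi_p$, summed over the components and their two signs, is a Lyapunov functional. This is the core of the argument. We then derive a bound that does not involve the initial datum. The linear theory turns these bounds into Theorem~\ref{thm:local}, and the remaining statements are proved at the end.

\begin{prop}[Lyapunov inequality]\label{prop:lyap}
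Assume \textup{(H1)--(H3)} and let $1\le Q<\infty$. There are $\rho\in(0,\frac14]$ and $c,C>0$ with the following property. For every ball $B_\rho=B_\rho(x_0)$ there is a continuous functional $\V\ge0$ on $C(\overline B_\rho;\R^n)$ such that
\begin{equation}\label{eq:Vbounds}
\|\jp u\|^p_{L^Q(B_{\rho/2})}\le C(1+\V(u)),\qquad\V(u)\le C\|u\|^p_{L^\infty(B_\rho)},
\end{equation}
and every bounded solution up to $\tau$ in a neighbourhood of $\overline B_\rho$ satisfies
\begin{equation}\label{eq:lyap}
\E\V(u(S'))+c\,\E\int_S^{S'}\V(u)^{1+\beta/p}\,\dif t\le\E\V(u(S))+C\,\E(S'-S)
\end{equation}
for all bounded stopping times $S\le S'\le\tau$.
\end{prop}

\begin{proof}
\emph{Step 1: the functional.}
By (H2) and (H3) we can fix $\lambda$ with
\begin{equation}\label{eq:lambda}
\max\{p+\alpha,\ p+\gamma-1,\ r+(p-1)_+\}<\lambda<p+\beta.
\end{equation}
The parameters $\kappa$ and $\eta$ will be chosen in Step~4, subject to $\kappa\le\frac12\min\{1,p\}$ and $\kappa Q<p$. Given them, choose $\rho\le\frac14$, a number $q>1$ and an integer $L\ge2$ such that
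\[
\omega(\rho)\le\eta,\qquad\lambda<\kappa q<p+\beta,\qquad\frac2L<\kappa-\frac\lambda q.
\]
Let $\zeta\in C_c^\infty(B_\rho)$ be a translate of a fixed function with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/2}$. Put $\varphi=\zeta^L$ and $\dif\mu=\varphi\,\dif x$. Then $\mu$ has mass at most one, and
\begin{equation}\label{eq:cutoff}
|\nabla\varphi|+|\A_i\varphi|\le C\varphi^{1-2/L}.
\end{equation}
We define
\[
\V(u)=\sum_{i=1}^n\big(\Phi_p(u_i)+\Phi_p(-u_i)\big).
\]
Lemma~\ref{lem:Phi} gives \eqref{eq:Vbounds}, because $\kappa Q<p<\kappa q$.

Write $w=\jp u$ and $Y=\|w\|_{L^q(\mu)}$. By H\"older's inequality and the choice of $L$,
\begin{equation}\label{eq:Y}
\|w^\lambda\|_{L^{1/\kappa}(\mu)}\le\|w^\lambda\varphi^{-2/L}\|_{L^{1/\kappa}(\mu)}\le Y^\lambda.
\end{equation}
In what follows, $C_1,C_2,C_3$ depend only on $K,\gamma,p,c_0$. In particular they do not depend on $\kappa$, $\eta$ or $\varphi$.

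\smallskip
\emph{Step 2: the cancellation.}
Fix $i$ and a sign, and let $v=\pm u_i$ and $M=M_v$. For a level $y\ge0$, all integrals in $x$ below extend over the set $\{v>e^y\}$. On this set we use the notation
\[
s=\log v-y,\qquad h=\frac{\sigma_i(x,u_i)}{u_i},\qquad\bar h(y)=\frac{\sigma_i(x_0,\pm e^y)}{\pm e^y},
\]
and $\psi,\psi',\psi''$ are evaluated at $s$. Apply Lemma~\ref{lem:ito} with $\Gamma(\xi)=\Psi(\pm e^{-y}\xi)$, for which $\Gamma'(u_i)=\psi'/u_i$ and $\Gamma''(u_i)=(\psi''-\psi')/u_i^2$. It shows that $M(y)$ has diffusion coefficient $\int\psi'h\,\dif\mu$. By \eqref{eq:cutoff}, its drift is at most
\[
\int\Big[\psi'\Big(\frac{f_i}{u_i}-\frac12|h|^2\Big)+\frac12\psi''|h|^2+C\psi\,w^\alpha\varphi^{-2/L}\Big]\dif\mu.
\]

For $\iota>0$ let $F(z)=(z+\iota)^\kappa-\iota^\kappa$, a smooth increasing concave function on $[0,\infty)$. We apply the It\^o formula to $F(M(y))$ between $S$ and $S'$, take expectations, multiply by $e^{py}$ and integrate in $y$. Only a bounded interval of levels contributes, since $u$ is bounded. The result is
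\begin{equation}\label{eq:itoF}
\E\Big[\int_0^\infty e^{py}F(M)\,\dif y\Big]_{t=S}^{t=S'}\le\E\int_S^{S'}(I+R_1)\,\dif t,
\end{equation}
where
\begin{align*}
I&=\int_0^\infty e^{py}F'(M)\int\Big[\psi'\Big(\frac{f_i}{u_i}-\frac12|h|^2\Big)+\frac12\psi''|h|^2\Big]\dif\mu\,\dif y\\
&\qquad+\frac12\int_0^\infty e^{py}F''(M)\Big|\int\psi'h\,\dif\mu\Big|^2\dif y,\\
R_1&=C\int_0^\infty e^{py}F'(M)\int\psi\,w^\alpha\varphi^{-2/L}\,\dif\mu\,\dif y.
\end{align*}

From now until Step~6, the time and the sample point are fixed. Set
\[
\Theta(y)=\int\psi'\big(2\bar h\cdot h-|\bar h|^2\big)\dif\mu=\int\psi'\big(|h|^2-|h-\bar h|^2\big)\dif\mu.
\]
We have $\int\psi'\,\dif\mu=-\partial_yM$. Expanding $|\int\psi'(h-\bar h)\,\dif\mu|^2\ge0$ therefore gives $|\int\psi'h\,\dif\mu|^2\ge-\Theta\,\partial_yM$. As $F''\le0$, it follows that
\begin{equation}\label{eq:square}
F''(M)\Big|\int\psi'h\,\dif\mu\Big|^2\le-\Theta\,\partial_y\big(F'(M)\big).
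\end{equation}
By (H1), $\bar h$ is locally Lipschitz. Hence $\Theta$ is Lipschitz, it vanishes for large $y$, and for almost every $y$
\[
\Theta'=\int\Big[-\psi''\big(|h|^2-|h-\bar h|^2\big)+2\psi'\,\bar h'\cdot(h-\bar h)\Big]\dif\mu.
\]
Integration by parts yields
\[
-\int_0^\infty e^{py}\,\Theta\,\partial_y\big(F'(M)\big)\dif y=F'(M(0))\Theta(0)+\int_0^\infty e^{py}F'(M)(p\Theta+\Theta')\,\dif y.
\]
We insert \eqref{eq:square} and this identity into $I$, and use $\Theta\le\int\psi'|h|^2\dif\mu$. The two terms $\frac12\psi''|h|^2$ cancel, and we obtain
\begin{equation}\label{eq:I}
I\le R_2+\int_0^\infty e^{py}F'(M)\int\mathcal E\,\dif\mu\,\dif y,
\end{equation}
with $R_2=\frac12F'(M(0))\Theta(0)$ and
\[
\mathcal E=\psi'\Big(\frac{f_i}{u_i}+\frac{p-1}2|h|^2\Big)+\frac12\psi''|h-\bar h|^2+\psi'\,\bar h'\cdot(h-\bar h).
\]

\smallskip
\emph{Step 3: a pointwise bound for $\mathcal E$.}
Let $x\in B_\rho$ and $v(x)>e^y\ge1$. By (H3),
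\[
\frac{f_i}{u_i}+\frac{p-1}2|h|^2\le-\frac{c_0}2v^\beta+K\frac{w^r}v.
\]
By (H1) and $\omega(\rho)\le\eta$, we have
\[
|\bar h'(y)|\le C_{K,\gamma}\,v^{\gamma-1},\qquad|h-\bar h(y)|\le C_{K,\gamma}\,(\eta+\min\{s,1\})\,v^{\gamma-1}.
\]
Where $\chi'(s/\eta)\ne0$ we have $s\le\eta$, and so $|h-\bar h|^2$ is at most a constant times $\eta^2e^{\beta y}$. The formula for $\psi''$ in Lemma~\ref{lem:psi}(iii) now shows that the sum of the last two terms of $\mathcal E$ is at most
\[
C_1(\eta+\min\{s,1\})\,\psi'v^\beta+C_1\eta\,\chi'(s/\eta)\,e^{\beta y}.
\]
Put $s_0=\min\{1,c_0/(8C_1)\}$ and require $\eta\le s_0/2$. If $s\le s_0$, then $C_1(\eta+s)\le c_0/4$. If $s>s_0$, then $\psi'=e^s\le(1-e^{-s_0/2})^{-1}\psi$ by Lemma~\ref{lem:psi}(i). In both cases
\begin{equation}\label{eq:E}
\mathcal E\le-\frac{c_0}4e^{\beta y}\psi'+C_2\,\psi\,v^\beta+C_1\eta\,\chi'(s/\eta)\,e^{\beta y}+K\psi'\frac{w^r}v.
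\end{equation}
Denote by $I_1,I_2,I_3,R_3$ the contributions of these four terms to the integral in \eqref{eq:I}.

\smallskip
\emph{Step 4: the terms of top order.}
Let $D=\Phi_{p+\beta}(v)$. Since $F'(M)\int\psi'\dif\mu=-\partial_yF(M)$, an integration by parts gives
\[
I_1=\frac{c_0}4\int_0^\infty e^{(p+\beta)y}\partial_yF(M)\,\dif y\le-\frac{c_0\beta}4\int_0^\infty e^{(p+\beta)y}F(M)\,\dif y=-\frac{c_0\beta}4D+o(1).
\]
Here $o(1)\to0$ as $\iota\to0$, uniformly in time and in the sample point, because $|F(z)-z^\kappa|\le\iota^\kappa$ and $u$ is bounded.

For $I_2$ we use the inequality
\[
\psi(s)e^{\beta s}\le e^{2(\beta+1)}\sum_{j\ge0}e^{(\beta+1)j}\psi(s-j).
\]
For $s\le2$ the term $j=0$ suffices. For $s>2$ take $j=\lfloor s\rfloor-1$ and use Lemma~\ref{lem:psi}(i). Next, $M(y)\ge e^jM(y+j)$ by Lemma~\ref{lem:psi}(ii), and so
\[
F'(M(y))\,M(y+j)\le\kappa\,e^{-(1-\kappa)j}M(y+j)^\kappa.
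\]
Since $v^\beta=e^{\beta y}e^{\beta s}$ and $\kappa\le p/2$, we conclude that
\begin{align*}
I_2&\le C_2e^{2(\beta+1)}\kappa\sum_{j\ge0}e^{(\beta+\kappa)j}\int_0^\infty e^{(p+\beta)y}M(y+j)^\kappa\,\dif y\\
&\le C_2e^{2(\beta+1)}\kappa\sum_{j\ge0}e^{(\kappa-p)j}D\le C_3\kappa D.
\end{align*}

For the remaining terms we use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
F'(M(y))\int\psi^{1-\kappa}\,G\,\dif\mu\le\big\|G\,\mathbf 1_{\{v>e^y\}}\big\|_{L^{1/\kappa}(\mu)},\qquad G\ge0.
\end{equation}
Taking $G=1$, and using Lemma~\ref{lem:psi}(iii) and Lemma~\ref{lem:Phi}(i), we get
\[
I_3\le C_1C_\kappa\eta^\kappa\int_0^\infty e^{(p+\beta)y}\mu(v>e^y)^\kappa\,\dif y\le C_1C_\kappa e^{p+\beta}\eta^\kappa(1+D).
\]
We now fix $\kappa$ so small that $C_3\kappa\le c_0\beta/16$, and then $\eta$ so small that $C_1C_\kappa e^{p+\beta}\eta^\kappa\le c_0\beta/16$. This gives
\begin{equation}\label{eq:top}
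I_1+I_2+I_3\le-\frac{c_0\beta}8D+C+o(1).
\end{equation}

\smallskip
\emph{Step 5: the terms of lower order.}
Constants may now depend on all the parameters except $\iota$. On $\{v>e^y\}$ we have $we^{-y}\ge1$. Hence \eqref{eq:lambda} and Lemma~\ref{lem:psi}(i),\,(iv) give
\begin{gather*}
\psi\,w^\alpha\le\psi^{1-\kappa}(we^{-y})^\kappa w^\alpha\le e^{-(\lambda-\alpha)y}\,\psi^{1-\kappa}w^\lambda,\\
\psi'\frac{w^r}v=e^{-y}\chi(s/\eta)\,w^r\le Ce^{-(1+\lambda-r)y}\,\psi^{1-\kappa}w^\lambda.
\end{gather*}
Both $\lambda-\alpha$ and $1+\lambda-r$ exceed $p$. So \eqref{eq:holder} and \eqref{eq:Y} imply $R_1+R_3\le CY^\lambda$.

At $y=0$, Lemma~\ref{lem:psi}(iv) gives $\psi'\le Cv^\kappa\psi^{1-\kappa}$. Therefore
\[
\Theta(0)\le2|\bar h(0)|\int\psi'|h|\,\dif\mu\le C\int\psi^{1-\kappa}w^{\kappa+\gamma-1}\,\dif\mu.
\]
Since $\kappa+\gamma-1<\lambda$, the same two inequalities show that $R_2\le CY^\lambda$.

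\smallskip
\emph{Step 6: conclusion.}
Insert \eqref{eq:top} and the bounds of Step~5 into \eqref{eq:itoF}, let $\iota\to0$, and sum over $i$ and the two signs. As $\kappa q<p+\beta$, Lemma~\ref{lem:Phi}(ii) gives
\[
Y^{p+\beta}\le C\Big(1+\sum_{i,\pm}\Phi_{p+\beta}(\pm u_i)\Big).
\]
Consequently,
\[
\E\V(u(S'))-\E\V(u(S))\le\E\int_S^{S'}\big(C+CY^\lambda-cY^{p+\beta}\big)\dif t.
\]
The term $Y^\lambda$ is absorbed by Young's inequality, because $\lambda<p+\beta$. Finally, $\V(u)\le CY^p$ by Lemma~\ref{lem:Phi}(iii), and \eqref{eq:lyap} follows.
\end{proof}

The superlinear term in \eqref{eq:lyap} removes the dependence on $u_0$.

\begin{prop}[Bound independent of the data]\label{prop:down}
In the situation of Proposition~\ref{prop:lyap},
\[
\phi(t):=\E\big[\V(u(t))\mathbf 1_{\{t<\tau\}}\big]\le C\big(1+t^{-p/\beta}\big),\qquad t>0.
\]
\end{prop}

\begin{proof}
Let $t'\le t$ and apply \eqref{eq:lyap} with $S=t'\wedge\tau$ and $S'=t\wedge\tau$. The contributions of the event $\{\tau\le t'\}$ cancel, and Jensen's inequality gives
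\begin{equation}\label{eq:ode}
\phi(t)\le\phi(t')+\int_{t'}^t\big(C-c\,\phi^{1+\beta/p}\big).
\end{equation}
For large $\bar C$, the function $\bar\phi(t)=\bar C(1+t^{-p/\beta})$ satisfies $\bar\phi'\ge C-c\,\bar\phi^{1+\beta/p}$.

Suppose that $\phi(t)>\bar\phi(t)$, and let $t'$ be the supremum of the earlier times at which $\phi\le\bar\phi$. Then $t'>0$, because $\phi$ is bounded. By \eqref{eq:ode}, $\phi$ has no upward jumps, so $\phi(t')\le\bar\phi(t')$. Since $\phi>\bar\phi$ on $(t',t]$, \eqref{eq:ode} now gives $\phi(t)\le\bar\phi(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By stopping and monotone convergence, we may assume that $u$ is bounded on $B_1$. Choose $p'\in(p,p+\varepsilon]$ for which (H3) still holds, and choose $P>\max\{6N,p'\}$. Then take $Q\ge\nu P$ so large that
\begin{equation}\label{eq:theta}
p(1+\nu\vartheta)<p',\qquad\text{where }\vartheta=\frac{2N}{2N+Q}.
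\end{equation}
Let $\rho$ and $\V$ be given by Proposition~\ref{prop:lyap} for the exponents $p'$ and $Q$. By a finite covering, it suffices to estimate $u$ on a ball $B_{\rho/4}$ whose centre lies in $B_{1/2}$. Take $\zeta\in C_c^\infty(B_{\rho/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/4}$.

Fix $t_0\ge0$ and a component $i$, and let $Z$ be as in \eqref{eq:mild}. Put $t_2=t_0+T+\delta$ and
\[
E_0=1+\E\big[\V(u(t_0))\mathbf 1_{\{t_0<\tau\}}\big].
\]
For $H\ge1$, let $S_H$ be the first time $t\ge t_0$ at which $\|\jp{u(t)}\|_{L^Q(B_{\rho/2})}\ge H$. We use \eqref{eq:lyap} between $t_0\wedge\tau$ and $S_H\wedge t_2\wedge\tau$. Together with \eqref{eq:Vbounds} it gives
\[
\PP(S_H\le t_2,\ S_H<\tau)\le CE_0H^{-p'}.
\]
On $[t_0,S_H\wedge\tau)$ the data \eqref{eq:G} satisfy $\|G\|_{L^P}\le CH^\nu$. Applying Lemma~\ref{lem:linear} to $G\mathbf 1_{[t_0,S_H\wedge\tau)}$, we obtain
\[
\PP\Big(\sup_{t_0\le t\le t_2,\;t<S_H\wedge\tau}\|Z(t)\|_{C^{1/2}}>H^{\nu+1}\Big)\le CH^{-P}.
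\]
Outside these two events, \eqref{eq:mild} shows that for all $t\in[t_0,t_2]$ with $t<\tau$,
\[
\|\zeta u_i(t_0)\|_{L^Q}\le H,\qquad\|Z(t)\|_{L^Q}\le2H,\qquad\|Z(t)\|_{C^{1/2}}\le H^{\nu+1}.
\]
By interpolation we then also have
\[
\|Z(t)\|_{L^\infty}\le C\|Z(t)\|_{L^Q}^{1-\vartheta}\|Z(t)\|_{C^{1/2}}^\vartheta\le CH^{1+\nu\vartheta}.
\]
The exceptional probability is at most $CE_0H^{-p'}$. Integrating in $H$ and using \eqref{eq:theta}, we find
\[
\E\sup_{t_0\le t\le t_2,\;t<\tau}\Big(\|\zeta u_i(t_0)\|_{L^Q}^p+\|Z(t)\|_{L^\infty}^p+\|Z(t)\|_{C^{1/2}}^{p/(\nu+1)}\Big)\le CE_0.
\]

To prove \eqref{eq:est1}, take $t_0=0$. Then $E_0\le C(1+\|u_0\|_{L^\infty(B_1)}^{p'})$ by \eqref{eq:Vbounds}, and the first term in \eqref{eq:mild} is bounded by $\|u_0\|_{L^\infty(B_1)}$.

To prove \eqref{eq:est2}, take $t_0=t_1-\delta/2$. Then $E_0\le C$ by Proposition~\ref{prop:down}. For $t_1\le t\le t_2$, the first term in \eqref{eq:mild} is bounded in $C^{1/2}$ by $C\|\zeta u_i(t_0)\|_{L^Q}$.
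\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
(i) Regard $u(\cdot\wedge\tau_R)$ as a periodic solution in $\R^N$ up to $\tau_R$, and cover a period cell by finitely many balls. For $R>\|u_0\|_{L^\infty}$, \eqref{eq:est1} gives
\[
\PP(\tau_R\le T)\le CR^{-p}\big(1+\|u_0\|_{L^\infty}^{p+\varepsilon}\big).
\]
Hence $\tau_\infty=\infty$ almost surely, and Theorem~\ref{thm:local} applies with $\tau=\infty$.

(ii) By the fixed point argument and Lemma~\ref{lem:linear}, the solutions of the truncated equations depend continuously on $u_0\in C(\T^N;\R^n)$, in probability and in the supremum norm. The bound on $\PP(\tau_R\le T)$ transfers this to $u$. So \eqref{eq} generates a Feller Markov semigroup. By \eqref{eq:est2}, the laws of $u(t)$, $t\ge1$, are tight, and the Krylov--Bogoliubov theorem \cite{DPZ} yields an invariant measure.

(iii) The truncated coefficients have bounded derivatives up to order $m$. For such coefficients and $u_0\in W^{m,q}\cap W^{1,mq}$, \cite[Theorem 2.1]{Hof} states that the mild solution has paths in $C([0,T];W^{m,q})$. To meet the positivity assumption of that theorem, we apply it with $\A-1$ as the operator and add $u$ to the reaction term. The truncated solutions agree with $u$ up to $\tau_R$, and $\tau_R\to\infty$ by (i).
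\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expl}]
The It\^o formula for $\int(u_-)^4\dif x$ up to $\tau_R$ and Gronwall's lemma show that $u\ge0$. We may decrease $\theta$ so that $\theta\le\beta$, and we may take $B=B_\rho(x_0)$ with small $\rho$.

Let $\varphi$ be the multiple of $b_+^3$, where $b=\rho^2-|x-x_0|^2$, that has integral one. In $B$ we have $\A b^3=6b\,A\nabla b\cdot\nabla b+3b^2\A b$, which is nonnegative near $\partial B$. Hence $\A\varphi\ge-C\varphi$ everywhere.

Put $U=\int(1+u)\varphi\,\dif x$. By assumption there are $c_1,C>0$ such that
\[
f(x,\xi)\ge\frac{1+\theta}2\,\frac{|\sigma(x,\xi)|^2}{1+\xi}+c_1(1+\xi)^{1+\beta}-C,\qquad x\in B,\ \xi\ge0.
\]
By the Cauchy--Schwarz inequality, $|\int\sigma\varphi\,\dif x|^2\le U\int|\sigma|^2(1+u)^{-1}\varphi\,\dif x$. With Jensen's inequality we see that the drift of $U^{-\theta}$ equals
\[
-\theta U^{-\theta-1}\Big(\int(u\A\varphi+f\varphi)\,\dif x-\frac{1+\theta}{2U}\Big|\int\sigma\varphi\,\dif x\Big|^2\Big)\le-\theta U^{-\theta}\big(c_1U^\beta-C\big).
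\]
Since $\theta\le\beta$, there are $U_*,c_2>0$ such that this is at most $-c_2$ whenever $U\ge U_*$.

Let $S$ be the minimum of $T$, $\tau_R$ and the first time at which $U\le U_*$. Then $\E U(S)^{-\theta}+c_2\E S\le U(0)^{-\theta}$. On the event $\{\tau_R>T\}$ we have either $U(S)\le U_*$ or $S=T$. Therefore
\[
\PP(\tau_R>T)\le\Big(U_*^\theta+\frac1{c_2T}\Big)U(0)^{-\theta}.
\]
Now let $R\to\infty$ and use $U(0)\ge\inf_Bu_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:model} and \ref{cor:systems}]
In both cases (H1) and (H2) hold. For \eqref{eq:model}, the left-hand side of (H3) is $(2a+(p-1)|g|^2)|\xi|^{2\gamma}$. If $2a<|g|^2$ on the compact set $\T^N$, the coefficient is uniformly negative for small $p>0$, and also for every $p$ as in the statement. So Theorem~\ref{thm:torus} applies. If $2a>|g|^2$ at some point, Proposition~\ref{prop:expl} applies with a small ball and a small $\theta$.

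In Corollary~\ref{cor:systems} we may assume $r\ge0$, and we have $r<\beta+1$. Hence (H3) holds for all $p<1$ close to $1$, with $c_0=(1-p)\min_{i,x}|g^i(x)|^2$. Smaller $p$ follow by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
The assumption on $f$ gives $2\xi f(x,\xi)\le C\xi^2$ for $|\xi|\ge1$. If $p<1$, a convex combination of this inequality with (H3) shows that (H3) holds, with other constants, for every exponent in $(p,1)$. So we may assume that $p+\beta\ge1$. By Proposition~\ref{prop:lyap} with $Q=1$, stopping and monotone convergence, every global solution in a neighbourhood of a ball $\overline B_1$ with initial datum $u_0$ then satisfies
\begin{equation}\label{eq:L1}
\E\int_0^T\!\!\int_{B_{1/2}}|u|\,\dif x\,\dif t\le C.
\end{equation}
In this proof, constants may also depend on $T$ and $\|u_0\|_{L^\infty}$.

Let $j\ge4$, and let $u,\tilde u$ be global solutions in $B_j(0)$ with initial datum $u_0$. Let $0\le\varphi\in C_c^\infty(B_j(0))$, and stop when $|u|+|\tilde u|$ reaches a level $R$ near the support of $\varphi$. We apply the It\^o formula as in Lemma~\ref{lem:ito} to $u-\tilde u$, with $\Gamma(\xi)=(\xi^2+\iota^2)^{1/2}-\iota$. The It\^o correction is at most $C_R\,\iota$, because $\sigma$ is locally Lipschitz and $\xi^2\Gamma''(\xi)\le\iota$. Letting $\iota\to0$ and then $R\to\infty$, we get by Fatou's lemma
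\[
\E\int|u-\tilde u|(t)\,\varphi\,\dif x\le\E\int_0^t\!\!\int|u-\tilde u|\big(|\Delta\varphi|+K\varphi\big)\dif x\,\dif t'.
\]
Take $\varphi(x)=e^{-\jp x}\zeta(x/j)$, where $0\le\zeta\le1$ is smooth, supported in $B_{1/2}(0)$ and equal to one on $B_{1/4}(0)$. Then
\[
|\Delta\varphi|\le C\varphi+Ce^{-j/4}\,\mathbf 1_{B_{j/2}(0)}.
\]
By \eqref{eq:L1} and Gronwall's lemma,
\begin{equation}\label{eq:contr}
\sup_{t\le T}\E\int_{B_{j/4}(0)}|u-\tilde u|(t)\,e^{-\jp x}\,\dif x\le Cj^Ne^{-j/4}.
\end{equation}
Letting $j\to\infty$ proves uniqueness.

For existence, let $\pi_j:\R^N\to[-j,j]^N$ be the folding map. It is $1$-Lipschitz, $4j$-periodic in each variable, and equal to the identity on $[-j,j]^N$. Composing $f$, $\sigma$ and $u_0$ with $\pi_j$ in the variable $x$ preserves (H1)--(H3). Theorem~\ref{thm:torus} gives a global periodic solution $u^j$ of the modified problem, and $u^j$ solves \eqref{eq} in $B_j(0)$.

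Fix a ball $B$. By \eqref{eq:contr}, $(u^j)$ is a Cauchy sequence in $L^1(\Omega\times(0,T)\times B)$. By \eqref{eq:est1}, $\sup_{[0,T]\times B}|u^j|$ is bounded in probability. The coefficients are locally Lipschitz, so for any cutoff function supported in $B$ the data \eqref{eq:G} form a Cauchy sequence in probability in $L^P((0,T)\times\R^N)$. By \eqref{eq:mild}, Lemma~\ref{lem:linear} and stopping, $u^j$ converges in probability, locally uniformly on $[0,\infty)\times\R^N$. The limit is a global solution.

Finally, for $f=0$ and $\sigma=|\xi|^\gamma g(x)$ with $g(x)\cdot g(x')=\Lambda(x-x')$, the map $g$ is uniformly continuous and $|g|^2=\Lambda(0)>0$. So (H1)--(H3) hold for every $p<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti, M. Veraar, \emph{Reaction-diffusion equations with transport noise and critical superlinear diffusion: global well-posedness of weakly dissipative systems}, SIAM J. Math. Anal. \textbf{56} (2024).

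\bibitem{BMX} M. Bagnara, M. Maurelli, F. Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, preprint (2023).

\bibitem{Brz} Z. Brze\'zniak, \emph{On stochastic convolution in Banach spaces and applications}, Stochastics Stochastics Rep. \textbf{61} (1997), 245--295.

\bibitem{CFHS} L. Chen, M. Foondun, J. Huang, M. Salins, \emph{Global solution for superlinear stochastic heat equation on $\R^d$ under Osgood-type conditions}, arXiv:2310.02153.

\bibitem{CZ} Y. Chen, T. Zhang, \emph{Non-blowup of stochastic heat equations by noise}, arXiv:2609.13963.

\bibitem{CH} J.-H. Choi, B.-S. Han, \emph{A regularity theory for stochastic partial differential equations with a super-linear diffusion coefficient and a spatially homogeneous colored noise}, arXiv:2001.10687.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

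\bibitem{DHV} A. Debussche, M. Hofmanov\'a, J. Vovelle, \emph{Degenerate parabolic stochastic partial differential equations: quasilinear case}, Ann. Probab. \textbf{44} (2016), 1916--1955.

\bibitem{Hof} M. Hofmanov\'a, \emph{Strong solutions of semilinear stochastic partial differential equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{20} (2013), 757--778.

\bibitem{Kap} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{Kha} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{MW} A. Moinat, H. Weber, \emph{Local bounds for stochastic reaction diffusion equations}, Electron. J. Probab. \textbf{25} (2020).

\bibitem{Mu91} C. Mueller, \emph{Long time existence for the heat equation with a noise term}, Probab. Theory Related Fields \textbf{90} (1991), 505--517.

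\bibitem{Mu00} C. Mueller, \emph{The critical parameter for the heat equation with a noise term to blow up in finite time}, Ann. Probab. \textbf{28} (2000), 1735--1746.

\bibitem{Sal22} M. Salins, \emph{Global solutions for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{Sal23} M. Salins, \emph{Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime}, arXiv:2309.04330.

\bibitem{Sal24} M. Salins, \emph{Global solutions to the stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise}, arXiv:2409.15527.

\bibitem{SZ25} M. Salins, Y. Zhang, \emph{Nonexplosion for a large class of superlinear stochastic parabolic equations, in arbitrary spatial dimension}, arXiv:2505.00954.

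\bibitem{SZ26} M. Salins, Y. Zhang, \emph{Positive probability of explosion for stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise}, arXiv:2605.11319.

\end{thebibliography}

\end{document}
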